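# Convergence of a Spin Foam Model of Riemannian Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Christensen, Halford and Tsang introduced a version of the Riemannian Barrett–Crane model with trivial face amplitudes, and gave numerical evidence that its partition function converges on one triangulation of the 4-sphere. We prove that it converges on every triangulated closed 4-manifold, that it grows at most exponentially with the number of 4-simplices, and that the expected area of a triangle is finite. Convergence persists with face amplitudes $(2j+1)^\alpha$ for all $\alpha<3/20$. We also prove their conjectured bound on the $10j$ symbol up to a logarithmic factor, and show that its exponent is optimal.

## 1. Introduction

Although the Barrett–Crane model is one of the simplest spin foam models of 4-dimensional quantum gravity, rather little has been proved about its sum over spins. The known convergence proofs rely on edge amplitudes that strongly damp large spins. Baez, Christensen, Halford and Tsang [1] found that this damping forces nearly every spin to vanish. They proposed a version without it, now often called the Baez–Christensen model, and conjectured that its partition function converges whenever each triangle lies in at least three 4-simplices. To our knowledge this has remained open, even for the boundary of a 5-simplex.

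There are two obstacles. The first is that the argument sketched in [1] needs a decay estimate for the $10j$ symbol that is uniform in all ten spins, and this estimate was only conjectured. The second is that the argument omits the spins near the border of admissibility, where the edge amplitudes give no damping. We shall see that the termwise estimate it requires is false there.

We avoid both obstacles by estimating sums of $10j$ symbols rather than single terms. Summing over the spin on one link of a spin network contracts that link, and all the terms in the sum are nonnegative. These two facts are enough to show that the cube of the normalized $10j$ symbol is summable over its ten spins. Since each spin occurs in at least three 4-simplices, Hölder's inequality then gives convergence.

We review the model and earlier work in Section 2. In Section 3 we derive the sum rules, and in Section 4 we use them to estimate the normalized $10j$ symbol. In Section 5 we prove convergence of the partition function and of the expected area. In Section 6 we prove, by a separate argument, the conjectured bound on the $10j$ symbol up to a logarithm. Section 7 discusses consequences and what remains open.

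## 2. Review

Barrett and Crane [2] specified the vertex amplitude of their model but left the edge and face amplitudes open. De Pietri, Freidel, Krasnov and Rovelli (DFKR) [3] derived one choice from a group field theory. Perez and Rovelli [4] gave another, for which Perez [5] proved convergence. The Baez–Christensen model [1] keeps the DFKR edge amplitudes and sets the face amplitudes equal to 1.

Later work on this model has been numerical or asymptotic. The behavior of the $10j$ symbol when all spins are rescaled together was studied in [6, 7, 8]. The authors of [6] expected that a convergence proof would require an understanding of its decay at the border of admissibility. Khavkine and Christensen [9] simulated the model on larger triangulations. Bonzom and Dittrich [10] treated a different choice of weights, and their convergence estimate assumes a bound of the kind conjectured in [1].

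We label representations of $\mathrm{SU}(2)$ by their dimensions $n=2j+1$. We identify $\mathrm{SU}(2)$ with $S^3$ and give it total measure 1. If $\theta(x,y)$ is the angle between two points, put
$$\chi_n(x,y)=\frac{\sin n\theta(x,y)}{\sin\theta(x,y)},$$
which is the character of $xy^{-1}$. To distinguish spin networks from spin foams, we say that the former have *nodes* and *links*. A graph $\Gamma$ with labelled links has the evaluation [11]
$$\mathrm{ev}(\Gamma)=\int\prod_{\text{links }ab}\chi_{n_{ab}}(x_a,x_b)\prod_{\text{nodes }a}dx_a. \tag{1}$$
Write $T$ for the evaluation of the complete graph on the nodes $1,\dots,5$. Up to sign, $T$ is the $10j$ symbol in the normalization of [1]; see [6, eq. (1)].

Let $N_a$ be the $4j$ symbol at node $a$, that is, the dimension of the space of invariants in the tensor product of its four representations. If their dimensions are $n_1\ge n_2\ge n_3\ge n_4$, the Clebsch–Gordan rule gives
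$$N=\min(n_4,\delta/2),\qquad \delta=n_2+n_3+n_4-n_1, \tag{2}$$
when $\delta$ is positive and even. In this case we call the labels admissible. Otherwise $N=0$ and $T=0$. The *normalized $10j$ symbol* is
$$W=\frac{T}{\sqrt{N_1N_2N_3N_4N_5}}, \tag{3}$$
with $W=0$ if some node is inadmissible.

Let $M$ be a pseudomanifold obtained from finitely many 4-simplices by gluing their tetrahedra in pairs, and let $\Delta_k$ be its set of $k$-simplices. By a *triangulated 4-manifold* we mean the special case of a closed manifold given as a simplicial complex. In that case each triangle lies in at least three 4-simplices.

A spin foam $F$ assigns a label $n_f$ to every $f\in\Delta_2$. We use the edge amplitude $1/N$ and the face amplitude $n_f^\alpha$. Each tetrahedron lies in two 4-simplices, and the signs of the $10j$ symbols cancel in a closed spin foam [12, Theorem 1]. The partition function is therefore
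$$Z_\alpha(M)=\sum_F\ \prod_{f\in\Delta_2}n_f^{\alpha}\prod_{v\in\Delta_4}W(v). \tag{4}$$
The Baez–Christensen model is the case $\alpha=0$, and the DFKR model is the case $\alpha=2$.

Throughout, $A\lesssim B$ means $A\le CB$ with an absolute constant $C$, unless we say otherwise. The bound conjectured in [1] is
$$T\lesssim\prod_{a<b}n_{ab}^{-1/5}. \tag{5}$$
Away from the border of admissibility it gives $W\lesssim\prod n_{ab}^{-9/20}$, which is the estimate on which the sketch in [1] rests. This estimate cannot hold everywhere. If a 3-cycle is labelled by $n$ and all other links by 1, then $W=1/n$, which is much larger than $n^{-27/20}$.

## 3. Sum Rules

We need three standard facts about the evaluation (1).

First, it is nonnegative [12, 13]. To see this, let $\rho_n$ be the $n$-dimensional representation and $\epsilon=\sum_i e_i\otimes e_i$. Then
$$\chi_n(x,y)=\langle\epsilon,(\rho_n(x)\otimes\bar\rho_n(y))\epsilon\rangle.$$
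Integration at each node gives an orthogonal projection, so $\mathrm{ev}(\Gamma)$ is the expectation of a projection in a product of the vectors $\epsilon$.

Second, $\sum_n n\chi_n(x,y)$ is the delta function. So if a link $l$ has distinct ends, then
$$\sum_{n_l}n_l\,\mathrm{ev}(\Gamma)=\mathrm{ev}(\Gamma/l), \tag{6}$$
where $\Gamma/l$ is the graph with $l$ contracted. The rest of the integrand is a polynomial, so only finitely many terms are nonzero. A loop labelled $n$ contributes a factor of $n$.

Third, if $\phi=\sum_kc_k\chi_k$ and $\psi=\sum_kc'_k\chi_k$, then Schur orthogonality gives
$$\iint\phi(z,x)\,\chi_n(x,y)\,\psi(y,z)\,dx\,dy=\frac{c_nc'_n}{n}. \tag{7}$$

Now contract the links $14$ and $15$ of the $10j$ symbol. The link $45$ becomes a loop. Nodes 2 and 3 are each joined to the merged node by three links, so (7) applies with coefficients $N_2$ and $N_3$. This gives our first rule:
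$$\sum_{n_{14},\,n_{15}}n_{14}n_{15}\,T=\frac{n_{45}N_2N_3}{n_{23}}. \tag{8}$$

Our second rule is a pointwise bound:
$$T\le\frac{N_2N_3}{n_{14}\,n_{23}\,\kappa},\qquad \kappa=1+\max\big(|n_{15}-n_{45}|,\ |n_{25}-n_{35}|\big). \tag{9}$$
To prove it, note that by (6) and positivity, $n_{14}T$ is at most the evaluation of the graph with $14$ contracted to a node $*$. Each $a\in\{2,3,5\}$ is joined to $*$ by two links. Expanding the product of their characters gives
$$n_{14}T\le\sum_{k_2,k_3,k_5}\mathrm{ev}(\Gamma_k),$$
where $\Gamma_k$ is the complete graph on $*,2,3,5$ with label $k_a$ on the link $*a$.

In a nonzero term, $k_a$ occurs both in $n_{a1}\otimes n_{a4}$ and in the tensor product of the other two representations at $a$. So there are $N_a$ possible values of $k_a$, and $k_5\ge\kappa$. For fixed $k_2,k_3$, the sum over $k_5$ is thus at most
$$\frac1\kappa\sum_{k_5\ge1}k_5\,\mathrm{ev}(\Gamma_k)\le\frac{1}{\kappa\,n_{23}}.$$
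Here we used (6), and then (7) with coefficients equal to 0 or 1. Summing over $k_2$ and $k_3$ proves (9).

The number $\kappa$ depends on a node and on a splitting of its four links into two pairs. Let $K_a$ be the product of the three values of $\kappa$ at node $a$. Taking the geometric mean of (9) over all permutations of the nodes, a device used in similar settings in [5, 14], we get
$$T\le\prod_{a<b}n_{ab}^{-1/5}\prod_aN_a^{2/5}K_a^{-1/15}. \tag{10}$$
In particular the normalized symbol satisfies
$$W\le\prod_{a<b}n_{ab}^{-1/5}. \tag{11}$$

## 4. The Normalized 10j Symbol

A *box* $B$ is a set of labellings defined by $\Lambda_{ab}\le n_{ab}<2\Lambda_{ab}$, where each *scale* $\Lambda_{ab}$ is a power of 2. Let $p_a\ge q_a\ge r_a\ge s_a$ be the four scales at node $a$. Let $P$ be the largest of $p_1,\dots,p_5$ and let $P'$ be the fourth largest. We shall prove that *every box satisfies*
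$$\sum_BW^3\lesssim\prod_{a<b}\Lambda_{ab}^{-3/20} \tag{12}$$
*and*
$$\sum_BW^3\lesssim P^{-2}P'. \tag{13}$$

We may assume that $B$ contains an admissible labelling. Then (2) gives $p_a<6q_a$, and hence $p_a\le4q_a$.

Put $g_a=N_a^{-7/10}K_a^{-2/15}$ at admissible nodes and $g_a=0$ otherwise. Applying (10) to two of the three factors of $T$ in $W^3$ gives
$$W^3\le T\prod_{a<b}\Lambda_{ab}^{-2/5}\prod_ag_a.$$
Each node belongs to four of the ten pairs of nodes, so Hölder's inequality gives
$$\sum_BW^3\le\prod_{a<b}\Lambda_{ab}^{-2/5}\ \prod_{a<b}\Big(\sum_BT\,(g_ag_b)^{5/2}\Big)^{1/10}. \tag{14}$$
The sum rule (8) will turn $g_a^{5/2}$ into $N_ag_a^{5/2}=N_a^{-3/4}K_a^{-1/3}$. The exponent $-3/4$ is mild enough to be summed across the border of admissibility.

To make this precise, consider one node, with scales $p\ge q\ge r\ge s$. Fix the label on one of its links, whose scale is $\Lambda$. We claim that the sum over admissible values of the other three labels obeys
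$$\sum N^{-3/4}K^{-1/3}\lesssim\frac R\Lambda,\qquad R=p^{1/3}r^{5/3}s^{1/4}. \tag{15}$$

Split the sum according to the ordering of the four labels, and call them $n_1\ge n_2\ge n_3\ge n_4$. Their scales are then $p,q,r,s$. The three values of $\kappa$ are at least
$$1+n_1-n_4,\qquad\tfrac12(1+n_1-n_4),\qquad 1+n_3-n_4.$$
If the fixed label is $n_1$, put $x=n_1$ and $y=n_2$. Otherwise put $x=n_2$ and $y=n_1$. In either case $y$ is summed over, and
$$K^{-1/3}\lesssim(1+x-n_4)^{-2/3}(1+n_3-n_4)^{-1/3},$$
where the right side does not involve $y$. As $y$ varies, the number $\delta$ in (2) takes distinct values between 1 and $4r$. Hence
$$\sum_yN^{-3/4}\le\sum_{\delta=1}^{4r}\big(s^{-3/4}+(\delta/2)^{-3/4}\big)\lesssim r\,s^{-3/4}.$$

For the remaining sums, suppose $u\ge v$ are labels of scales $U\ge V$, and let $\beta$ be $1/3$ or $2/3$. Summing $(1+u-v)^{-\beta}$ over either label, with the other fixed, gives at most a constant times $U^{-\beta}$ times the scale of the label summed over. If $U\ge4V$, this holds because $u-v\ge U/2$. If $U\le2V$, it holds because $\sum_{i\le2U}i^{-\beta}\lesssim U^{1-\beta}$.

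The labels $x,n_4,n_3$ form a chain, and one of them is fixed. Sum over the other two, working from the ends of the chain toward the fixed label. If $X\le p$ is the scale of $x$, the total is at most a constant times
$$r\,s^{-3/4}\cdot X^{-2/3}r^{-1/3}\cdot\frac{Xrs}{\Lambda}\le\frac R\Lambda.$$
This proves (15).

We can now estimate the factor in (14) that belongs to the pair $\{2,3\}$. The other three nodes form a 3-cycle $t$. Let $\mu_t$ be its smallest scale, and number its nodes so that $\mu_t=\Lambda_{45}$. Neither $g_2$ nor $g_3$ depends on the labels of $t$. By (8) and positivity, the sum of $T$ over these three labels in the box is at most a constant times
$$\frac{\mu_t^3}{\Lambda_{14}\Lambda_{15}\Lambda_{45}}\cdot\frac{N_2N_3}{\Lambda_{23}}.$$
Next fix $n_{23}$, apply (15) at nodes 2 and 3, and then sum over $n_{23}$. We obtain
$$\sum_BT\,(g_2g_3)^{5/2}\lesssim\frac{\mu_t^3}{\Lambda_{14}\Lambda_{15}\Lambda_{45}}\cdot\frac{R_2R_3}{\Lambda_{23}^2}.$$
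The other pairs are treated in the same way. Each link lies in three 3-cycles, so (14) becomes
$$\sum_BW^3\lesssim\prod_{a<b}\Lambda_{ab}^{-9/10}\ \prod_t\mu_t^{3/10}\ \prod_aR_a^{2/5}.$$

Each factor here can be shared out among the nodes. We have $\prod_{a<b}\Lambda_{ab}=\prod_a(p_aq_ar_as_a)^{1/2}$. At each of the three corners of $t$, the number $\mu_t$ is at most the smaller of the two scales meeting there. Multiplying over the six corners at each node gives $\prod_t\mu_t^3\le\prod_aq_ar_a^2s_a^3$. Collecting exponents and using $p_a\le4q_a$, we find
$$\sum_BW^3\lesssim\prod_ap_a^{-19/60}q_a^{-7/20}r_a^{5/12}s_a^{-1/20}\lesssim\prod_ap_a^{-2/3}r_a^{5/12}s_a^{-1/20}. \tag{16}$$

Both claims follow from (16). Since $q,r,s\le p$, we have
$$p^{-2/3}r^{5/12}s^{-1/20}\,(pqrs)^{3/40}\le p^{-31/60}r^{59/120}s^{3/120}\le1,$$
which gives (12).

For (13), number the nodes so that $p_1\ge\dots\ge p_5$. Node 1 has two links of scale at least $P/4$, so $p_3\ge P/4$. Each node $a\le3$ has links to nodes 4 and 5, so $r_a\le p_4=P'$. The first three nodes therefore contribute at most a constant times $P^{-2}(P')^{5/4}$ to (16). The fourth contributes at most $(P')^{-1/4}$, and the fifth at most 1. This proves (13).

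## 5. The Partition Function

Our main result is the following. *Suppose each triangle of the pseudomanifold $M$ lies in at least $d\ge3$ distinct 4-simplices. Then*
$$1\le Z_\alpha(M)\le C^{|\Delta_4|}\qquad\text{whenever}\qquad\alpha<\frac{4d-9}{20}, \tag{17}$$
*where $C$ depends only on $d$ and $\alpha$.* The case $d=3$, $\alpha=0$ proves the convergence conjecture of [1], and covers every triangulated 4-manifold.

We use a form of Finner's inequality [15]. Let $h_v$ be nonnegative functions of some of the labels $n_f$, and suppose each label occurs in at least $d$ of them. Then
$$\sum_F\prod_vh_v\le\prod_v\|h_v\|_d, \tag{18}$$
where each $\ell^d$ norm is taken over the labels occurring in $h_v$. To prove this, sum over one label, which occurs in $k\ge d$ functions, and use Hölder's inequality together with $\|\cdot\|_k\le\|\cdot\|_d$. This replaces each of those functions by its $\ell^d$ norm in that label. Then repeat with the next label.

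The lower bound in (17) comes from the spin foam with all spins zero. For the upper bound we may assume $\alpha\ge0$. Let $h=W\prod_{a<b}n_{ab}^{\alpha/d}$, and let $h_v$ be this function of the labels in the 4-simplex $v$. The summand in (4) is at most $\prod_vh_v$. Also $\|h_v\|_d\le\|h\|_d$, since identifying triangles of $v$ with each other can only restrict the sum. By (11),
$$\|h\|_d^d\le\sum W^3\prod_{a<b}n_{ab}^{\beta},\qquad\beta=\alpha-\frac{d-3}5<\frac3{20}.$$
Divide this sum into boxes. By (12) it is bounded by a constant times a product of ten convergent geometric series. So (18) gives (17) with $C=\|h\|_d$.

The normalized amplitudes are thus a probability distribution on spin foams, and we can estimate its tail. Take $\alpha=0$, and write $|F|$ for the largest spin in $F$. *On any triangulated 4-manifold, for every $\sigma<5/3$,*
$$\mathrm{Prob}(|F|>J)=O(J^{-\sigma}). \tag{19}$$
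In the proof, constants may depend on $M$.

Assign a scale to every triangle of $M$, and consider the spin foams in the resulting box. We may assume that one of them has nonzero amplitude. Let $P_v$ and $P'_v$ be the numbers in (13) for the 4-simplex $v$. By (18) and (13), the total amplitude of the box is at most a constant times
$$\prod_v(P_v^{-2}P'_v)^{1/3}.$$
List the 4-simplices as $v_1,v_2,\dots$ in order of decreasing $P_v$, and put $P=P_{v_1}$ and $Q=P_{v_5}$.

Choose a triangle $f$ of scale $P$ and a tetrahedron containing it. By admissibility this tetrahedron contains a second triangle $f'$ of scale at least $P/4$. Each of $f,f'$ lies in at least three 4-simplices, and only two 4-simplices contain both. Hence $P_{v_4}\ge P/4$.

Each of $v_1,\dots,v_4$ has five distinct neighbors, so at least two of its neighbors are not among these four. The tetrahedra it shares with them have all scales at most $Q$. Hence $P'_{v_i}\le Q$ for $i\le4$.

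The 4-simplex $v_5$ contributes at most $Q^{-1/3}$ to the product, and each later one at most 1. The total amplitude of the box is therefore at most a constant times
$$(P^{-2}Q)^{4/3}Q^{-1/3}\le P^{-5/3}.$$
There are at most $(k+1)^{|\Delta_2|}$ boxes with $P=2^k$. Summing over $k$ proves (19).

The number 3 in our hypothesis $d\geq 3$ cannot be lowered. Contracting all four links at node 5 gives
$$\sum_{n_{15},\dots,n_{45}}n_{15}n_{25}n_{35}n_{45}\,T=\prod_{a<b\le4}n_{ab}.$$
Sum this over $n_{ab}\le\Lambda$ for $a<b\le4$. Every nonzero term has $n_{a5}\le3\Lambda$, so
$$\sum_{\text{all labels}\,\le\,3\Lambda}T\gtrsim\Lambda^8. \tag{20}$$
The Cauchy–Schwarz inequality then gives $\sum T^2\gtrsim\Lambda^6$ over the same range. Since $N_a\le3\Lambda$, we get $\sum W^2\gtrsim\Lambda$. But $\sum W^2$ is the partition function $Z_0$ for two 4-simplices glued along their entire boundaries by the identity. So this partition function diverges, as was observed numerically in [1].

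## 6. A Bound on the 10j Symbol

We now return to the conjecture (5). Let $\bar n$ be the largest of the ten labels. We shall prove that *for all labels,*
$$T\le2\,(2+\log\bar n)^3\prod_{a<b}n_{ab}^{-1/5}. \tag{21}$$
The exponent $1/5$ is optimal, since any larger exponent would contradict (20).

Let $H_n\subset L^2(S^3)$ be the space of spherical harmonics of degree $n-1$. Its orthogonal projection $\Pi_n$ has kernel $n\chi_n(x,y)$. Put $D=\sum_nn\Pi_n$, so that $D^2=1-\nabla^2$. Also put
$$w_z(y)=\frac1{\sin\theta(y,z)},\qquad L=\frac4\pi\sum_{i=1}^{\bar n}\frac1{2i-1}\le\frac2\pi(2+\log\bar n).$$
Note that $|\chi_n(y,z)|\le w_z(y)$. We need three facts about the weight $w_z$.

The first is that
$$\int w_z|g|^2\le L\|g\|^2\qquad\text{for }g\in H_n,\ n\le\bar n. \tag{22}$$
We may take $z$ to be the identity. Direct integration gives $w_z=\frac4\pi\sum_{k\text{ odd}}\chi_k/k$ in $L^2$, and only the terms with $k<2n$ contribute to (22). So it suffices to show that $\big|\int\chi_k|g|^2\big|\le\|g\|^2$ for these $k$.

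Write $g(x)=\sqrt n\,\mathrm{tr}(X^*\rho_n(x))$, so that $\|g\|$ equals the Hilbert–Schmidt norm $\|X\|_2$. Let $E_1,\dots,E_k$ be an orthonormal basis for the $k$-dimensional subrepresentation of the $n\times n$ matrices under conjugation. Schur's lemma gives $\sum E_i^*E_i=\sum E_iE_i^*=(k/n)1$. Therefore
$$\Big|\int\chi_k|g|^2\Big|=\frac nk\Big|\sum_i\mathrm{tr}(X^*E_iXE_i^*)\Big|\le\frac nk\Big(\sum_i\|XE_i\|_2^2\Big)^{1/2}\Big(\sum_i\|E_iX\|_2^2\Big)^{1/2}=\|g\|^2.$$

For the other two facts, use polar coordinates $(\theta,\omega)$ about $z$. Let $\mathcal K_\ell$ be the space of functions of angular momentum $\ell$. It is spanned by the functions $u(\theta)Y(\omega)/\sin\theta$ with $Y$ a spherical harmonic of degree $\ell$ on $S^2$. On these functions $D^2$ acts by
$$u\mapsto-u''+\frac{\ell(\ell+1)}{\sin^2\theta}u,\qquad u\in L^2(0,\pi).$$
The space $H_n$ is the sum of the spaces $H_n\cap\mathcal K_\ell$ for $0\le\ell<n$. These have dimension $2\ell+1$, and each involves a single radial function $u$.

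The second fact is that
$$\int w_z^2|g|^2=\frac{2n}{2\ell+1}\|g\|^2\qquad\text{for }g\in H_n\cap\mathcal K_\ell. \tag{23}$$
This is the familiar Hellmann–Feynman calculation. The radial function is $u=\sin^\lambda\theta\;C_k^{(\lambda)}(\cos\theta)$, where $C_k^{(\lambda)}$ is a Gegenbauer polynomial, $\lambda=\ell+1$ and $k=n-\lambda$. For all real $\lambda>1/2$ it satisfies
$$-u''+\frac{\lambda(\lambda-1)}{\sin^2\theta}u=(k+\lambda)^2u.$$
Differentiate in $\lambda$ at fixed $k$, multiply by $u$ and integrate by parts. The boundary terms vanish, leaving $(2\lambda-1)\int u^2/\sin^2\theta=2(k+\lambda)\int u^2$, which is (23).

The third fact is the operator inequality
$$D^{-1}\le\frac2{2\ell+1}\,\sin\theta\qquad\text{on }\mathcal K_\ell. \tag{24}$$
Expanding $\int|u'-\frac12u\cot\theta|^2\ge0$ gives Hardy's inequality $\int|u'|^2\ge\frac14\int|u|^2/\sin^2\theta$. Hence $D^2\ge(\ell+\frac12)^2w_z^2$ as quadratic forms on $\mathcal K_\ell$. Taking inverses gives $D^{-2}\le(\ell+\frac12)^{-2}\sin^2\theta$. Now (24) follows from the Löwner–Heinz theorem, which says that $0\le A\le B$ implies $A^{1/2}\le B^{1/2}$ for bounded operators [16].

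To apply these facts, fix $x_4$ and $x_5$, and write $w=w_{x_5}(x_4)$. For $a=1,2,3$ define the multiplication operator
$$V_a(y)=\chi_{n_{a4}}(y,x_4)\,\chi_{n_{a5}}(y,x_5).$$
Put
$$A_1=\Pi_{n_{13}}V_1\Pi_{n_{12}},\qquad A_2=\Pi_{n_{12}}V_2\Pi_{n_{23}},\qquad A_3=\Pi_{n_{23}}V_3\Pi_{n_{13}}.$$
Integrating over $x_1,x_2,x_3$ in (1) gives
$$T=\frac1{n_{12}n_{23}n_{13}}\iint\chi_{n_{45}}(x_4,x_5)\,\mathrm{tr}(A_1A_2A_3)\,dx_4\,dx_5. \tag{25}$$

We bound $A_1$ in operator norm. The function $\sin\theta(x,y)$ obeys the triangle inequality, since it is the norm distance between the projections onto the lines through $x$ and $y$. Hence
$$|V_1|\le w_{x_4}w_{x_5}\le w\,(w_{x_4}+w_{x_5}).$$
By (22) and the Cauchy–Schwarz inequality, $\|A_1\|\le2Lw$.

We bound $A_2$ and $A_3$ in Hilbert–Schmidt norm. Expanding $\chi_{n_{12}}\chi_{n_{23}}$ in characters gives
$$\|A_2\|_2^2=n_{12}n_{23}\sum_{k\in n_{12}\otimes n_{23}}\frac{\|\Pi_kV_2\|^2}{k}\le n_{12}n_{23}\,\langle V_2,D^{-1}V_2\rangle,$$
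and similarly for $A_3$. Insert $|\mathrm{tr}(A_1A_2A_3)|\le\|A_1\|\,\|A_2\|_2\|A_3\|_2$ and $|\chi_{n_{45}}|\le w$ into (25), and apply the Cauchy–Schwarz inequality to the integral. We obtain
$$T\le\frac{2L}{\sqrt{n_{12}n_{13}}}\sqrt{S(n_{24},n_{25})\,S(n_{34},n_{35})}, \tag{26}$$
where
$$S(n,n')=\iint w_z(x)^2\,\langle V,D^{-1}V\rangle\,dx\,dz,\qquad V(y)=\chi_n(y,x)\,\chi_{n'}(y,z).$$

It remains to estimate $S$, which is symmetric in $n$ and $n'$. By rotation invariance we may fix $z$. Choose a real orthonormal basis $Y_i$ of $H_n$ with $Y_i\in\mathcal K_{\ell_i}$, so that $\chi_n(y,x)=n^{-1}\sum_iY_i(y)Y_i(x)$. Distinct $Y_i$ have orthogonal angular parts, so (23) gives
$$S(n,n')=\frac1{n^2}\sum_i\frac{2n}{2\ell_i+1}\,\langle G_i,D^{-1}G_i\rangle,\qquad G_i=\chi_{n'}(\cdot,z)\,Y_i.$$
Each $G_i$ lies in $\mathcal K_{\ell_i}$ and satisfies $G_i^2\sin\theta\le w_zY_i^2$. By (24) and (22), it follows that $\langle G_i,D^{-1}G_i\rangle\le2L/(2\ell_i+1)$. Each value of $\ell$ occurs $2\ell+1$ times, so
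$$S(n,n')\le\frac{4L}n\sum_{\ell=0}^{n-1}\frac1{2\ell+1}\le\frac{\pi L^2}n.$$

Substituting this into (26) gives
$$T\le\frac{2\pi L^3}{\sqrt{n_{24}\,n_{12}\,n_{13}\,n_{35}}}. \tag{27}$$
The four links here form a path through all five nodes, and by symmetry the same bound holds for every such path. Each link lies on two fifths of these paths. Taking the geometric mean, and using $2\pi L^3\le2(2+\log\bar n)^3$, proves (21).

## 7. Implications

The area of a triangle of spin $j$ is proportional to $\sqrt{j(j+1)}$. By (19), it has finite moments of every order below $5/3$ in the Baez–Christensen model, on every triangulated 4-manifold. In particular the expected average area with spin cutoff $J$ has a finite limit as $J\to\infty$. For the boundary of a 5-simplex, this is the limit estimated in [1] to be about $0.400$.

The bound (17) also controls large triangulations. Jensen's inequality gives
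$$\exp\Big(\frac1{10}\Big\langle\sum_f\log n_f\Big\rangle\Big)\le\frac{Z_{1/10}(M)}{Z_0(M)}\le C^{|\Delta_4|}.$$
In a triangulated 4-manifold the link of each edge is a 2-sphere. Summing their Euler characteristics gives $2|\Delta_1|=3|\Delta_2|-5|\Delta_4|$, so $|\Delta_4|\le\frac35|\Delta_2|$. The average of $\langle\log n_f\rangle$ over all triangles is therefore bounded by a universal constant. So the typical spin does not drift to infinity as the number of 4-simplices grows.

Our estimates apply to other weights too. Inequality (21) gives $T\le C_\beta\prod n_{ab}^{-\beta}$ for every $\beta<1/5$. This supplies the bound assumed by Bonzom and Dittrich [10, eq. (4)], so their convergence estimate is now unconditional. Taking $d=13$ in (17) shows that even the DFKR model converges on any pseudomanifold whose triangles each lie in at least thirteen 4-simplices.

For manifolds, the well-known bubble spin foams [4, 9] limit how far our results can be extended. Suppose an edge of the triangulation lies in $k$ triangles, and hence in $2k-4$ four-simplices. Label these triangles by $n$ and all others by 1. Each of these 4-simplices then carries a 3-cycle labelled $n$, so the amplitude is $n^{(\alpha-2)k+4}$. For $\alpha=2$ this is $n^4$, so the DFKR model diverges on every triangulated 4-manifold. For the boundary of a 5-simplex, $k=4$. There the partition function diverges for $\alpha\ge3/4$, and at $\alpha=0$ the third moment of the area is infinite.

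Several questions remain. We have not removed the logarithm from (21), so the conjecture (5) in its exact form is still open. The supremum of those $\alpha$ for which (4) converges on all triangulated 4-manifolds lies between $3/20$ and $3/4$. Power counting with all spins large suggests $7/20$, but we have no proof of this. On the boundary of a 5-simplex, the order at which moments of the area begin to diverge lies between $5/3$ and $3$. Finally, we have not addressed the sum over triangulations. By (17), however, a sum over triangulated 4-manifolds with a small enough weight per 4-simplex converges for any family whose size grows at most exponentially with the number of 4-simplices.
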